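\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bX}{{\mathbf X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\csm}{c_{\rm SM}}
\newcommand{\ciso}{c_{\rm iso}}
\newcommand{\Ad}{{\rm Ad}}

\title[Chern classes of large Schubert varieties]
{Chern classes of large Schubert varieties and of other orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
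Let $O$ be an orbit of a complex linear algebraic group, whose closure
contains finitely many orbits. Under a condition on the maximal tori of
the isotropy groups, we show that the $k$-dimensional component of the
Chern--Schwartz--MacPherson class of $O$ is the class of a subvariety:
the closure of the set of zeros in $O$ of a general $k$-parameter family
of infinitesimal motions. Thus the class is effective, and its degrees
are log-concave. No special desingularization is required. The condition
holds for large Schubert varieties, for all Borel orbits in complete
symmetric varieties, for nilpotent orbits of graded Lie algebras, and for
representations of Dynkin quivers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex adjoint semisimple group with Borel subgroup $B$,
and let $\bX$ be its canonical completion \cite{DP}. The closures
$\bX(w)$ of the double classes $BwB$ in $\bX$ are the {\sl large Schubert
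varieties} of Brion and Polo \cite{BP}. These authors proved that
$\bX(w)$ is normal and Cohen--Macaulay, and found its canonical sheaf.
They asked for an equivariant desingularization, and for extensions of
their results to Borel orbits in complete symmetric varieties.
\smallskip

The canonical class is the first of a sequence of invariants. Every
locally closed subset $O$ of a variety $X$ has a
Chern--Schwartz--MacPherson class $\csm(O)$ in the Chow group of $X$. It
plays the part of the total Chern class of the tangent bundle, and it
governs the Euler characteristics of general complete intersections in
$O$. It is usually computed on a desingularization of $\overline O$. In
this paper we determine it for a large family of orbits, by a method that
needs no information on the desingularization.
\smallskip

Let $O$ be an orbit of a connected linear algebraic group $H$ with Lie
algebra $\fh$. Given a general affine subspace $A\subseteq\fh$ of
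dimension $k$, let $V_k(O)$ be the closure of the set of points of $O$
where some vector field of $A$ vanishes. Assume that $\overline O$
contains finitely many orbits, and that no point $x\in\overline O-O$ is a
limit of points of $O$ fixed by a given maximal torus of the isotropy
group $H_x$. Our main result (Theorem \ref{main}) is then the equality
$$
\csm(O)=\sum_k\,[V_k(O)].
$$
It follows that $\csm(O)$ is effective, that its components of all but
the lowest dimension are classes of irreducible subvarieties, and that
their degrees form a log-concave sequence (Corollary \ref{pos}).
\smallskip

The equality holds for every Borel orbit of a symmetric space, in any
embedding of that space, and for every Borel orbit of a complete
symmetric variety (Theorem \ref{sph} and Corollary \ref{sym}). For
$BwB$, the subvarieties $V_k$ run from $\bX(w)$ down to the closure of a
maximal torus, and they meet every effective cycle of $\bX$
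non-negatively (Theorem \ref{large}). The equality also holds for
nilpotent orbits in graded Lie algebras and for orbits of representations
of Dynkin quivers (Theorem \ref{lin}).
\smallskip

Effectivity was known in several cases. For Schubert cells it was
conjectured by Aluffi and Mihalcea \cite{AM}, proved for Grassmannians by
Huh \cite{H}, and proved for all flag varieties by Aluffi, Mihalcea,
Sch\"urmann and Su \cite{AMSS} by means of Verma modules and
characteristic cycles. For the open orbit of a regular embedding, the
group generates the logarithmic tangent bundle, whose Chern classes were
studied by Brion and Kausz \cite{BK} and by Kiritchenko \cite{Ki}.
\smallskip

The work closest to ours is that of Huh and of Kiritchenko, who also
represent these classes by degeneracy loci of vector fields. Their
arguments take place on a smooth model with finitely many orbits, and
such a model is not available in general. We use an arbitrary equivariant
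model. The vector fields then have superfluous zeros on its boundary, and
we show that these contribute nothing once they are pushed down to $X$.
The comparison is made in the variety of pairs $(x,\xi)$ such that $\xi$
vanishes at $x$. Cycles on a variety of this kind occur in Kashiwara's
theory of character cycles \cite{Ka}.
\smallskip

Our results have two limitations. They are confined to characteristic
zero. And they do not cover all Borel orbits of all spherical varieties:
without the condition on tori, Theorem \ref{main} contains correction
terms whose signs we have not determined. We do not know whether
$\csm(O)$ is effective for every action with finitely many orbits.

\section{The isotropy class of an orbit}

We work over $\mC$. Varieties are irreducible, and projective spaces
parametrize lines. We write $A_*(X)$ for the Chow group of $X$, and call
a class {\it effective} if it is represented by a cycle with non-negative
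coefficients. Lie algebras are denoted by the corresponding gothic
letters.

For a locally closed subset $O$ of $X$, the class $\csm(O)\in A_*(X)$ is
the image of the characteristic function of $O$ under MacPherson's
transformation \cite[Example 19.1.7]{F}. It is additive in $O$, and the
transformation commutes with proper direct images. We will use the
following formula, see \cite{A} or \cite[\S 15]{GP}. Let $\pi:Y\to X$ be
a proper morphism from a smooth variety, and let $D\subset Y$ be a
divisor with simple normal crossings such that $\pi$ maps $Y-D$
isomorphically onto $O$. Then
$$
\csm(O)=\pi_*\bigl(c(\cT_Y(-\log D))\cap[Y]\bigr).\eqno(1)
$$

Let now $H$ be a connected linear algebraic group of dimension $n$ acting
on $X$. Each $\xi\in\fh$ defines a vector field on $X$, which vanishes at
$x$ if and only if $\xi$ lies in the Lie algebra $\fh_x$ of $H_x$. Set
$$
\mP:=\mP(\fh\oplus\mC),\qquad \zeta:=c_1(\cO_{\mP}(1)),
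$$
and regard $\mP$ as the projective completion of $\fh$. For an orbit $O$
of dimension $d$, set
$$
I(O):=\{(x,[\xi:t])\in O\times\mP~\vert~\xi\in\fh_x\}.
$$
This is a bundle over $O$ with fiber $\mP^{n-d}$. Thus $I(O)$ is
irreducible of dimension $n$, whatever the dimension of $O$.

Let $\hat O$ be the closure of the graph of $x\mapsto\fh_x$ in the
product of $X$ with the Grassmannian of $(n-d)$-planes of $\fh$. It comes
with a proper morphism $p:\hat O\to X$, and with the tautological
sequence
$$
0\to\cS\to\fh\otimes\cO_{\hat O}\to\cQ\to 0.
$$
Over $O$, the bundle $\cQ$ is the tangent bundle. We define the
{\it isotropy class} of $O$ by
$$
\ciso(O):=p_*\bigl(c(\cQ)\cap[\hat O]\bigr)\in A_*(X).
$$

To a class $a=a_0+\cdots+a_n$ with $a_k\in A_k(X)$, we associate
$$
\tilde a:=\sum_k a_k\times[\mP^{n-k}]\in A_n(X\times\mP).
$$
The map $a\mapsto\tilde a$ is injective by the projective bundle theorem
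\cite[Theorem 3.3]{F}. The subvariety $\mP(\cS\oplus\cO)$ of
$\hat O\times\mP$ is the zero scheme of a regular section of
$\cQ\boxtimes\cO_\mP(1)$, whose top Chern class is
$\sum_k c_{d-k}(\cQ)\,\zeta^k$. As $\mP(\cS\oplus\cO)$ maps birationally
onto the closure of $I(O)$ in $X\times\mP$, we obtain
$$
[\overline{I(O)}]=\widetilde{\ciso(O)}.\eqno(2)
$$

Finally, for $0\leq k\leq d$ and a general affine subspace
$A\subseteq\fh$ of dimension $k$, set
$$
V_k(O):=\overline{\{x\in O~\vert~\fh_x\cap A\neq\emptyset\}}\subseteq X,
$$
with its reduced structure. Let $e(O)$ be the codimension in $\fh$ of the
union of the $\fh_x$, $x\in O$.

\begin{lemma}\label{iso}
(i) $V_k(O)$ is empty for $k<e(O)$, non-empty of pure dimension $k$ for
$k\geq e(O)$, and irreducible for $k>e(O)$.

\noindent
(ii) $\ciso(O)=\sum_k\,[V_k(O)]$.

\noindent
(iii) If $X$ is complete and $L$ is a nef line bundle on $X$, then the
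integers $a_k:=\deg(c_1(L)^k\cap[V_k(O)])$ satisfy
$a_k^2\geq a_{k-1}a_{k+1}$ for $0<k<d$.
\end{lemma}

\begin{proof}
The closure $\Lambda$ of $A$ is a general $k$-plane in $\mP$. Map
$\hat O$ to the Grassmannian of $(n-d)$-planes in $\mP$, by means of
$\cS\oplus\cO$. The planes that meet $\Lambda$ form a special Schubert
variety $\Omega$ of codimension $d-k$. Its class is the $(d-k)$-th Chern
class of the universal quotient bundle, and that bundle pulls back to
$\cQ$.

Apply Kleiman's transversality theorem \cite{Kl} to $O$ and to the
components of $\hat O-O$. It shows that the preimage of $\Omega$ in
$\hat O$ is either empty, or generically reduced of pure dimension $k$
with no component in $\hat O-O$. So this preimage represents
$c_{d-k}(\cQ)\cap[\hat O]$. Its intersection with $O$ is the projection
of $I(O)\cap(O\times\Lambda)$. The part of $I(O)$ where $t=0$ has
dimension at most $n-1$, so it meets $O\times\Lambda$ in dimension less
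than $k$. Hence we may replace $\Lambda$ by $A$ without changing the
closure of the projection. This proves (ii), and shows that $V_k(O)$ is
empty or of pure dimension $k$.

The image of $I(O)$ in $\mP$ has codimension $e(O)$. It therefore meets
$\Lambda$ if and only if $k\geq e(O)$. When $k>e(O)$, the preimage of
$\Lambda$ in $I(O)$ is irreducible by Bertini's theorem
\cite[Theorem 3.3.1]{L}. This completes the proof of (i).

By (2), $a_k$ is the degree of $c_1(L)^k\zeta^{n-k}$ on the irreducible
complete variety $\overline{I(O)}$. Both $L$ and $\zeta$ are nef, so that
(iii) is the Khovanskii--Teissier inequality \cite[\S 1.6]{L}.
\end{proof}

\section{Comparison with the Chern--Schwartz--MacPherson class}

Let $O$ be an orbit of $H$ in $X$, and let $O'$ be an orbit in
$\overline O-O$. Choose $x\in O'$ and a maximal torus $S$ of $H_x$. We
say that $O'$ is {\it linked} to $O$ if $x$ lies in the closure of the
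fixed point set $O^S$. This does not depend on the choices, because all
pairs $(x,S)$ are conjugate under $H$.

\begin{theorem}\label{main}
Assume that $\overline O$ contains only finitely many orbits. Then there
are integers $m(O')$ such that
$$
\csm(O)=\ciso(O)+\sum_{O'}m(O')\,\ciso(O')
$$
in $A_*(\overline O)$, the sum being over the orbits linked to $O$. In
particular, if no orbit is linked to $O$, then
$$
\csm(O)=\sum_{k=e(O)}^{\dim O}\,[V_k(O)].\eqno(3)
$$
\end{theorem}

\begin{proof}
We may assume that $X=\overline O$. By functorial resolution of
singularities \cite[Chapter 3]{Ko}, there is a proper equivariant
morphism $\pi:Y\to X$ from a smooth $H$-variety, which is an isomorphism
over $O$, and such that $D:=Y-\pi^{-1}(O)$ is a divisor with simple
normal crossings. We identify $Y-D$ with $O$ and set
$\cT:=\cT_Y(-\log D)$. The variety $Y$ may well have infinitely many
orbits.

Since $H$ is connected, it preserves each component of $D$. So its
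vector fields are logarithmic, and we have a map $\fh\otimes\cO_Y\to\cT$.
Composing with $\cO_\mP(-1)\to\fh\otimes\cO_\mP$ gives a section of
$\cT\boxtimes\cO_\mP(1)$ over $Y\times\mP$. Let $Z$ be its zero scheme,
and let
$$
z\in A_n(Z)
$$
be its localized top Chern class \cite[\S 14.1]{F}. The image of $z$ in
$A_n(Y\times\mP)$ is $\sum_k c_{d-k}(\cT)\,\zeta^k\cap[Y\times\mP]$,
where $d=\dim O$. Set $f:=\pi\times{\rm id}_\mP$. By (1), the image of
$f_*z$ in $A_n(X\times\mP)$ is $\widetilde{\csm(O)}$.

On the other hand, $f$ maps $Z$ to the closed subset
$$
I:=\{(x,[\xi:t])\in X\times\mP~\vert~\xi\in\fh_x\}.
$$
This is the disjoint union of the finitely many varieties $I(O')$, where
$O'$ runs over all orbits of $X$, and each of them has dimension $n$.
Thus $A_n(I)$ is freely generated by the classes of their closures, and
we can write
$$
f_*z=\sum_{O'}m(O')\,[\overline{I(O')}]\quad\text{in }A_n(I).
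$$
By (2) and the injectivity of $a\mapsto\tilde a$, it follows that
$$
\csm(O)=\sum_{O'}m(O')\,\ciso(O').
$$

Over $O$, the map $\fh\otimes\cO_Y\to\cT$ is surjective. There $Z$
coincides as a scheme with $I(O)$, and $z$ restricts to its fundamental
class. Hence $m(O)=1$. Further, $f_*z$ comes from a cycle on the closed
subset $f(Z)$ of $I$, so that $m(O')=0$ unless $f(Z)$ contains $I(O')$.
The first assertion is thus a consequence of the following

\begin{lemma}\label{miss}
If $O'\neq O$ and $f(Z)$ contains $I(O')$, then $O'$ is linked to $O$.
\end{lemma}

\begin{proof}
Let $x\in O'$ and let $S$ be a maximal torus of $H_x$. Choose $\xi\in\fs$
such that $d\chi(\xi)\neq0$ for every non-trivial character $\chi$ of
$S$; this only excludes countably many hyperplanes. Then $\xi$ is tangent
to no proper closed subgroup of $S$.

The point $(x,[\xi:1])$ lies in $I(O')$, hence in $f(Z)$. So there is
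$y\in\pi^{-1}(x)$ at which $\xi$ vanishes as a section of $\cT$. In
particular $\xi$ vanishes at $y$ as an ordinary vector field. Therefore
$y$ is fixed by $S$.

Let $E$ be a component of $D$ through $y$, with local equation $u$, and
let $\chi$ be the character of $S$ on the normal line $T_yY/T_yE$. The
function $\xi(u)/u$ is regular at $y$, and its value there is
$\pm d\chi(\xi)$. But this function is the pairing of $\xi$ with the local
section $du/u$ of the dual of $\cT$, so it vanishes at $y$. Thus $\chi$
is trivial.

It follows that $(T_yY)^S$ is not contained in $T_yE$. Now $Y^S$ is
smooth, with tangent space $(T_yY)^S$ at $y$. So the irreducible
component of $Y^S$ through $y$ lies in no component of $D$. This means
that $y$ is in the closure of $O^S$ in $Y$. Applying $\pi$, we see that
$x$ is in the closure of $O^S$ in $X$.
\end{proof}

Finally, (3) follows from the first assertion and Lemma \ref{iso}.
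\end{proof}

Together with Lemma \ref{iso}, this gives the following

\begin{corollary}\label{pos}
Whenever $(3)$ holds, the class $\csm(O)$ is effective. Its component of
dimension $k$ vanishes for $k<e(O)$, and is the class of an irreducible
subvariety of $\overline O$ for $e(O)<k\leq\dim O$. If $X$ is complete,
then the degrees of the components with respect to any nef line bundle
form a log-concave sequence.
\end{corollary}

The absence of linked orbits can be read off from normal spaces.

\begin{lemma}\label{normal}
Let $X$ be a smooth $H$-variety, and let $X'$ be a smooth, locally
closed, $H$-stable subvariety disjoint from $O$. Let
$x\in X'\cap\overline O$. If some torus of $H_x$ fixes no non-zero vector
of $T_xX/T_xX'$, then the orbit of $x$ is not linked to $O$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal torus of $H_x$ containing the given torus. Then
$X^S$ and $(X')^S$ are smooth and have the same tangent space at $x$. So
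they agree in a neighborhood of $x$, and this neighborhood does not meet
$O^S$.
\end{proof}

\noindent
{\sc Remarks.} 1) Every Schubert cell of a flag variety contains an
isolated fixed point of a maximal torus. So no cell is linked to another,
and we recover the effectivity theorem of \cite{AMSS}.

\noindent
2) Linked orbits do contribute in general. Let the additive group act on
$\mP^1$ by translations, and let $O$ be the affine line. Then
$\ciso(O)=[\mP^1]$, whereas $\csm(O)=[\mP^1]+[\infty]$. If the group is
enlarged to the full affine group, the point $\infty$ ceases to be linked
to $O$, and (3) holds.

\section{Borel orbits in symmetric varieties}

In this section, $G$ is a connected reductive group with Borel subgroup
$B$. A normal $G$-variety is {\it spherical} if $B$ has a dense orbit in
it. It then contains only finitely many $B$-orbits, by \cite{B1} and
\cite{V2}.

Let $G/K$ be a spherical homogeneous space. We will use its
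{\it regular embeddings}, that is, its smooth toroidal embeddings. They
have the following properties, see \cite[\S 2]{BB} and \cite[\S 29]{T}.

\noindent
(a) Every embedding of $G/K$ is the image of a regular one under a proper
birational equivariant morphism.

\noindent
(b) In a regular embedding, the complement of $G/K$ is a divisor with
simple normal crossings. The normal space to a $G$-orbit at a point is
the direct sum of the normal lines of the boundary divisors through that
point.

\noindent
(c) At a point $x$ of the dense $B$-orbit in a $G$-orbit of a regular
embedding, the group $B_x$ has a dense orbit in this normal space. (By the
local structure theorem, the embedding is locally the product of a
unipotent subgroup of $B$ with a smooth toric variety.)

\smallskip
Consider the following condition on the subgroup $K$:

\smallskip\noindent
(C) {\it For every Borel subgroup $B'$ of $G$, there is a torus
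$S\subseteq K\cap B'$ such that $\fg^S\subseteq\fk+\fb'$.}

\begin{theorem}\label{sph}
Let $X$ be an embedding of a spherical homogeneous space $G/K$ which
satisfies $({\rm C})$, and let $O$ be a $B$-orbit in $G/K$.

\noindent
(i) Formula $(3)$ holds for $O$, with $H=B$.

\noindent
(ii) If $X$ is regular, then each $V_k(O)$ meets every $G$-orbit of $X$
properly. As a consequence, the product of $\csm(O)$ with any effective
class in the Chow ring of $X$ is effective.
\end{theorem}

\begin{proof}
Both sides of (3) commute with direct image under a proper equivariant
morphism which is an isomorphism over $G/K$. By (a), we may therefore
assume that $X$ is regular. We first show the following

\begin{lemma}\label{weights}
Let $x$ be any point of a $G$-orbit of codimension $j$ in $X$. Then the
$j$ characters by which $B_x$ acts on the normal lines of the boundary
divisors through $x$ have linearly independent differentials.
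\end{lemma}

\begin{proof}
By (c), the total space of the normal bundle to $Gx$ is spherical. So it
has finitely many $B$-orbits, and $B_x$ has finitely many orbits in the
fiber at $x$. By (b), the action on this fiber is through the
homomorphism $B_x\to(\mC^*)^j$ given by our characters. This homomorphism
must then be surjective, and so is its differential.
\end{proof}

We now prove (i). Let $x\in\overline O-O$. If $x\notin G/K$, then $x$
lies on a boundary divisor $E$. By Lemma \ref{weights}, the identity
component of $B_x$ acts non-trivially on the normal line to $E$. Hence so
does a maximal torus, and Lemma \ref{normal} applies with $X'=E$.

If $x=gK\in G/K$, set $B':=g^{-1}Bg$. Translation by $g^{-1}$ identifies
$B_x$ with $K\cap B'$, and the normal space to $Bx$ at $x$ with
$\fg/(\fk+\fb')$. The torus provided by (C) fixes no non-zero vector of
this space. So Lemma \ref{normal} applies with $X'=Bx$.

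Thus no orbit is linked to $O$, and (i) follows from Theorem \ref{main}.

For (ii), let $J\subseteq X\times\mP$ be the set of all $(x,[\xi:t])$
such that $\xi\in\fb$ vanishes at $x$ as a section of the logarithmic
tangent bundle of $X$ along $X-G/K$. Then $J$ is closed and contains
$I(O)$. The vanishing means that $\xi$ lies in $\fb_x$ and is killed by
the differentials of the characters of Lemma \ref{weights}. So the part
of $J$ above a $B$-orbit of dimension $d'$, contained in a $G$-orbit of
codimension $j$, has dimension
$$
d'+(n-d'-j)=n-j,
$$
where $n=\dim B$. As there are finitely many $B$-orbits, the part of $J$
above the whole $G$-orbit has dimension $n-j$ as well.

Let $\Lambda\subseteq\mP$ be the general $k$-plane that defines $V_k(O)$.
The projection of $J\cap(X\times\Lambda)$ to $X$ is closed and contains
$V_k(O)$. It meets each $G$-orbit of codimension $j$ in dimension at most
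$k-j$. This is the first assertion of (ii).

Finally, let $V'$ be a closed subvariety of $X$. Kleiman's theorem,
applied in each of the finitely many $G$-orbits, shows that $gV_k(O)$
meets $V'$ properly for general $g\in G$. Since $G$ is connected and
linear, $gV_k(O)$ is rationally equivalent to $V_k(O)$. So the product
$[V_k(O)]\cdot[V']$ is effective.
\end{proof}

For $k=\dim O$, the properness in (ii) is due to Brion \cite{B2}.

We call $K$ a {\it symmetric subgroup} if $\fk=\fg^\theta$ for an
involution $\theta$ of $G$; then $G/K$ is spherical.

\begin{lemma}\label{cond}
(i) Every symmetric subgroup satisfies $({\rm C})$.

\noindent
(ii) Let $P$ be a parabolic subgroup of $G$, and let $q:P\to M$ be the
projection onto the adjoint group of its Levi quotient. If $K_M\subseteq M$
satisfies $({\rm C})$, then so does $K:=q^{-1}(K_M)\subseteq G$.
\end{lemma}

\begin{proof}
(i) The group $B'$ contains a $\theta$-stable maximal torus $T'$, see
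\cite{S}. Let $S$ be the identity component of $(T')^\theta$; then
$S\subseteq K\cap B'$. The space $\fg^S$ is the sum of $\ft'$ and of the
root spaces $\fg_\alpha$ such that $\theta\alpha=-\alpha$. Let $v$ belong
to one of these root spaces. Then either $v\in\fb'$, or $\theta v\in\fb'$.
In the latter case, $v=(v+\theta v)-\theta v$ lies in $\fk+\fb'$.

(ii) The group $B'\cap P$ is connected, it contains a maximal torus of
$G$, and its image $B_M$ under $q$ is a Borel subgroup of $M$. Let
$S_M\subseteq K_M\cap B_M$ be a torus as in (C). Choose a maximal torus
$T'$ of $B'\cap P$ such that $q(T')$ contains $S_M$, and let $L$ be the
Levi subgroup of $P$ containing $T'$. Let $S$ be the identity component
of $T'\cap q^{-1}(S_M)$.

Then $S$ lies in $K\cap B'$, maps onto $S_M$, and contains the connected
center of $L$. Hence $\fg^S=\fl^S$. The differential of $q$ identifies
the Lie algebra of $M$ with the quotient of $\fl$ by its center. The
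preimages in $\fl$ of the Lie algebras of $K_M$ and $B_M$ are
$\fk\cap\fl$ and $\fb'\cap\fl$. So the choice of $S_M$ gives
$\fl^S\subseteq\fk+\fb'$.
\end{proof}

Suppose now that $G$ is adjoint, and let $X$ be the complete symmetric
variety of De Concini and Procesi attached to an involution $\theta$. It
is a regular embedding of $G/G^\theta$. By \cite[\S 5]{DP}, each
$G$-orbit of $X$ has a smooth closure, and fibers over some $G/P$ with
fiber a symmetric space of the group $M$ above. In other words, its
isotropy group is of the form $q^{-1}(K_M)$ with $K_M$ symmetric.
Applying Theorem \ref{sph} to the closures of the $G$-orbits, and using
the additivity of $\csm$, we obtain the following

\begin{corollary}\label{sym}
Formula $(3)$ holds for every $B$-orbit of a complete symmetric variety.
In particular, every $B$-stable locally closed subset of such a variety
has an effective Chern--Schwartz--MacPherson class.
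\end{corollary}

\section{Chern classes of large Schubert varieties}

Let $G$ be adjoint semisimple of rank $r$. Let $T\subset B$ be a maximal
torus, $W$ the Weyl group, $\ell$ its length function, and $N$ the number
of positive roots. The canonical completion $\bX$ is the complete
symmetric variety of $G\times G$ for the involution that exchanges the
factors. The large Schubert variety $\bX(w)$ is the closure of the
$B\times B$-orbit $BwB$, and its dimension is
$$
d(w):=N+r+\ell(w).
$$
For a general affine subspace $A\subseteq\fb\oplus\fb$ of dimension $k$,
set
$$
\bX_k(w):=\overline{\{g\in BwB~\vert~\xi=\Ad(g)\eta
\text{ for some }(\xi,\eta)\in A\}}.
$$

\begin{theorem}\label{large}
(i) For $r\leq k\leq d(w)$, the subvariety $\bX_k(w)$ is irreducible of
dimension $k$, and we have
$$
\csm(BwB)=\sum_{k=r}^{d(w)}\,[\bX_k(w)].
$$

\noindent
(ii) $\bX_{d(w)}(w)=\bX(w)$, and $\bX_r(w)$ is a $G\times G$-translate of
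the closure of $T$.

\noindent
(iii) The product of each $[\bX_k(w)]$ with any effective class of $\bX$
is effective. The degrees of the $\bX_k(w)$ with respect to any ample
line bundle form a positive log-concave sequence.

\noindent
(iv) The class $\csm(\bX(w))$ is effective.
\end{theorem}

\begin{proof}
The isotropy Lie algebra of $g\in G$ in $\fb\oplus\fb$ consists of the
pairs $(\xi,\eta)$ with $\xi=\Ad(g)\eta$. Thus $\bX_k(w)=V_k(BwB)$.

We compute $e(BwB)$. Denote by $\xi\mapsto\bar\xi$ the projection
$\fb\to\ft$, and set
$$
C:=\{(\xi,\eta)\in\fb\oplus\fb~\vert~\bar\xi=w\bar\eta\}.
$$
This is a $B\times B$-stable linear subspace of codimension $r$. It
contains the isotropy Lie algebra of a representative $\dot w$ of $w$,
and hence that of every point of $BwB$. Conversely, an element of $\fb$
whose projection to $\ft$ is regular is conjugate to that projection
under $B$. So a general element of $C$ is conjugate under $B\times B$ to
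a pair $(h,w^{-1}h)$ with $h\in\ft$ regular, and this pair vanishes at
$\dot w$. It follows that $e(BwB)=r$.

If $k=r$, then $A$ meets $C$ in a single general point. After conjugation
we may take this point to be $(h,w^{-1}h)$. The elements $g\in G$ such
that $h=\Ad(g)(w^{-1}h)$ form the coset $T\dot w$, since the centralizer
of $h$ is $T$. This proves the assertion on $\bX_r(w)$, which is in
particular irreducible. The remaining assertions follow from Lemma
\ref{iso}, Theorem \ref{sph} and Corollary \ref{sym}.
\end{proof}

As an application, we obtain the Euler characteristics of general
complete intersections in a double class. For the whole group $G$, such a
formula is due to Kiritchenko \cite{Ki}.

\begin{corollary}\label{euler}
Let $L_1,\ldots,L_m$ be globally generated line bundles on $\bX$, and let
$E_i$ be the zero set of a general section of $L_i$. Then
$$
\chi(BwB\cap E_1\cap\cdots\cap E_m)=
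\sum_{k=r}^{d(w)}\;\int_{\bX_k(w)}\;
\prod_{i=1}^m\frac{c_1(L_i)}{1+c_1(L_i)}.
$$
\end{corollary}

\begin{proof}
Choose $\pi:Y\to\bX(w)$ and $D$ as in (1). By Bertini's theorem, the
preimage $Y'$ of $E_1\cap\cdots\cap E_m$ is empty, or is a smooth
complete intersection transversal to all strata of $D$. So the
logarithmic tangent bundle of $Y'$ along $D\cap Y'$ is the kernel of a
surjection from $\cT_Y(-\log D)|_{Y'}$ onto $\bigoplus_i\pi^*L_i|_{Y'}$.
By (1), the degree of its top Chern class is $\chi(Y'-D)$. We conclude by
the projection formula and Theorem \ref{large}(i).
\end{proof}

\noindent
{\sc Remarks.} 1) By (1), the class of $\bX_{d(w)-1}(w)$ in $\bX(w)$ is
the opposite of the sum of the canonical class and of the boundary of
$BwB$. According to the description of the canonical sheaf in \cite{BP},
it is the class of the line bundle attached to the half-sum of the
positive roots.

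\noindent
2) For $G={\rm PGL}(2)$, we have $\bX=\mP^3$, the boundary is a quadric,
and $B$ is the complement of two lines in a plane. With $h$ the
hyperplane class, formula (1) gives $\csm(B)=h+h^2$ and
$\csm(G)=(1+h)^4/(1+2h)=1+2h+2h^2$. So the open double class has class
$1+h+h^2$. Both classes end with that of the line $\overline T$, as
predicted by Theorem \ref{large}(ii).

\section{Nilpotent orbits and representations of quivers}

We close with two families of orbits of reductive groups.

Let $\fg=\bigoplus_i\fg_i$ be a semisimple Lie algebra graded by a cyclic
group, finite or infinite. Let $G_0$ be the connected subgroup of the
adjoint group with Lie algebra $\fg_0$. The nilpotent elements of $\fg_1$
form a closed cone with finitely many $G_0$-orbits, and each non-zero
nilpotent $x\in\fg_1$ belongs to an $\mathfrak{sl}_2$-triple $(x,h,y)$
with $h\in\fg_0$ and $y\in\fg_{-1}$; see \cite{V1} and \cite{V3}. This
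setting includes the adjoint representations and the isotropy
representations of symmetric spaces.

On the other hand, let $R$ be the space of representations of a Dynkin
quiver with a given dimension vector, with the action of the
corresponding product of general linear groups. By Gabriel's theorem
\cite{G}, there are finitely many orbits, and the indecomposable
representations have no self-extensions.

\begin{theorem}\label{lin}
Formula $(3)$, and hence Corollary \ref{pos}, holds for

\noindent
(i) every $G_0$-orbit of nilpotent lines in $\mP(\fg_1)$, and

\noindent
(ii) every orbit in $\mP(R)$.
\end{theorem}

\begin{proof}
In both cases we check the hypothesis of Lemma \ref{normal} at each point
of the boundary of the orbit, taking for $X'$ the orbit of that point.

(i) Let $(x,h,y)$ be a triple as above. Since $x\in[\fg_0,x]$, the normal
space to the orbit of $[x]$ is
$$
{\rm Hom}(\mC x,\,\fg_1/[\fg_0,x]).
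$$
The torus with Lie algebra $\mC h$ fixes $[x]$. The centralizer of $y$ in
$\fg_1$ is a complement to $[\fg_0,x]$, and the eigenvalues of $h$ on it
are non-positive. As $[h,x]=2x$, all eigenvalues of $h$ on the normal
space are at most $-2$.

(ii) Let $M\in R$ be non-zero, and decompose it into indecomposable
summands $M_1,\ldots,M_s$. The torus $S=(\mC^*)^s$, acting by scalars on
the summands, fixes $M$. The normal space to the orbit of $[M]$ is a
quotient of the $S$-module ${\rm Ext}^1(M,M)$. The fixed subspace of this
module is $\bigoplus_i{\rm Ext}^1(M_i,M_i)$, which is zero.
\end{proof}

\begin{thebibliography}{AMSS}

\bibitem[A]{A} P.~Aluffi, {\it Differential forms with logarithmic poles
and Chern--Schwartz--MacPherson classes of singular varieties},
C. R. Acad. Sci. Paris {\bf 329} (1999), 619--624.

\bibitem[AM]{AM} P.~Aluffi and L.~Mihalcea,
{\it Chern--Schwartz--MacPherson classes for Schubert cells in flag
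manifolds}, Compos. Math. {\bf 152} (2016), 2603--2625.

\bibitem[AMSS]{AMSS} P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann and C.~Su,
{\it Shadows of characteristic cycles, Verma modules, and positivity of
Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J.
{\bf 172} (2023), 3257--3320.

\bibitem[BB]{BB} F.~Bien and M.~Brion, {\it Automorphisms and local
rigidity of regular varieties}, Compositio Math. {\bf 104} (1996), 1--26.

\bibitem[B1]{B1} M.~Brion, {\it Quelques propri\'et\'es des espaces
homog\`enes sph\'eriques}, Manuscripta Math. {\bf 55} (1986), 191--198.

\bibitem[B2]{B2} M.~Brion, {\it The behaviour at infinity of the Bruhat
decomposition}, Comment. Math. Helv. {\bf 73} (1998), 137--174.

\bibitem[BK]{BK} M.~Brion and I.~Kausz, {\it Vanishing of top equivariant
Chern classes of regular embeddings}, Asian J. Math. {\bf 9} (2005),
489--496.

\bibitem[BP]{BP} M.~Brion and P.~Polo, {\it Large Schubert varieties},
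Represent. Theory {\bf 4} (2000), 97--126.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, {\it Complete symmetric
varieties}, in: Invariant Theory, Lecture Notes in Math. {\bf 996},
Springer, 1983, 1--44.

\bibitem[F]{F} W.~Fulton, {\it Intersection Theory}, second edition,
Springer, 1998.

\bibitem[G]{G} P.~Gabriel, {\it Unzerlegbare Darstellungen I},
Manuscripta Math. {\bf 6} (1972), 71--103.

\bibitem[GP]{GP} M.~Goresky and W.~Pardon, {\it Chern classes of
automorphic vector bundles}, Invent. Math. {\bf 147} (2002), 561--612.

\bibitem[H]{H} J.~Huh, {\it Positivity of Chern classes of Schubert cells
and varieties}, J. Algebraic Geom. {\bf 25} (2016), 177--199.

\bibitem[Ka]{Ka} M.~Kashiwara, {\it Character, character cycle, fixed
point theorem and group representations}, Adv. Stud. Pure Math. {\bf 14}
(1988), 369--378.

\bibitem[Ki]{Ki} V.~Kiritchenko, {\it Chern classes of reductive groups
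and an adjunction formula}, Ann. Inst. Fourier {\bf 56} (2006),
1225--1256.

\bibitem[Kl]{Kl} S.~Kleiman, {\it The transversality of a general
translate}, Compositio Math. {\bf 28} (1974), 287--297.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\it Lectures on Resolution of
Singularities}, Princeton University Press, 2007.

\bibitem[L]{L} R.~Lazarsfeld, {\it Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[S]{S} T.~A.~Springer, {\it Some results on algebraic groups with
involutions}, Adv. Stud. Pure Math. {\bf 6} (1985), 525--543.

\bibitem[T]{T} D.~Timashev, {\it Homogeneous Spaces and Equivariant
Embeddings}, Springer, 2011.

\bibitem[V1]{V1} E.~B.~Vinberg, {\it The Weyl group of a graded Lie
algebra}, Math. USSR Izv. {\bf 10} (1976), 463--495.

\bibitem[V2]{V2} E.~B.~Vinberg, {\it Complexity of actions of reductive
groups}, Funct. Anal. Appl. {\bf 20} (1986), 1--11.

\bibitem[V3]{V3} E.~B.~Vinberg, {\it Classification of homogeneous
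nilpotent elements of a semisimple graded Lie algebra}, Selecta Math.
Soviet. {\bf 6} (1987), 15--35.

\end{thebibliography}

\end{document}
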